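# The long time tail of the periodic orbit sum rule for the Sinai billiard

Claude

*Autonomous unpublished manuscript*

**Abstract -** We determine how the trace of the evolution operator, written as a sum over unstable cycles, approaches unity in a Sinai billiard with open corridors. The Baladi–Eckmann–Ruelle (BER) approximation predicts $1-C/t$ with $C>0$. We prove an asymptotic formula, with error $O(t^{-3/2+\epsilon})$, whose term of order $1/t$ has two explicit parts. One is the BER term. The other is a positive comb of delta peaks, produced by cycles with two bounces that never leave a corridor. On the unit square lattice the comb dominates for all radii $R\ge 1/4$, so that on average the trace tends to unity from above. The zeta function has logarithmic singularities on the real axis, and those away from the origin are one order stronger than predicted.

## 1 Introduction

The periodic orbits of a chaotic flow carry information about its relaxation. Weighted by their inverse stabilities they add up to the trace of the evolution operator. The sum rule of Hannay and Ozorio de Almeida [1] asserts that this trace tends to unity when nothing escapes. For uniformly hyperbolic flows the rule has been proved [2], and zeta functions have been continued meromorphically for Anosov flows [3] and open billiards [4].

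Closed billiards are harder, since their symbolic dynamics is pruned in infinitely many ways and their motion is often intermittent. For the Sinai billiard with open corridors, correlations are known to be $O(1/t)$ [5]. The contribution of a single grazing orbit to the trace was computed recently [6].

The rate at which the trace converges was predicted by Dahlqvist [7]. Building on [8], he treated successive free flights as independent and arrived at $1-\mathrm{const}/t$. In [9, 10] the constant is found to be positive and is expressed through the tail of the flight distribution. The periodic orbit computations there did not reach the asymptotic regime. We know of no proof or disproof of the prediction.

Here we compute the term of order $1/t$ exactly, for every lattice and every radius that leaves a corridor open. The predicted term is present, but a family of two-bounce cycles contributes at the same order and may reverse the sign. The closest earlier observation is in [9, section 3.4]: in the desymmetrized billiard, a one-bounce cycle along a corridor has a larger weight than the probability of its flight suggests. That effect was not included in the predicted asymptotics.

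Section 2 states the result and collects the geometry. Section 3 replaces the assumption of independence by an exact renewal structure. It combines the one-step expansion estimate [11], the sums over cells of [12], and the ideas of Young towers [13, 14] and free concatenation of words [15]. Section 4 treats long flights. Section 5 evaluates the trace by convolution methods familiar from harmonic renewal measures [16]. The appendix adapts arguments of Ruelle (see [17]) and Dolgopyat [18].

## 2 Theory

### 2.1 The zeta function

Place disjoint closed discs of radius $R$ at the points of a planar lattice with cell area $S$. A particle of unit speed reflects elastically from them. We impose periodic boundary conditions, so the table has area $|Q|=S-\pi R^2$. A pair $\pm\xi$ of primitive lattice vectors defines a *corridor*, of period $L=|\xi|$ and width $d=S/L-2R$, if $d>0$. There are finitely many corridors, and we assume there is at least one.

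A *cycle* is an oriented periodic orbit that hits a disc and is nowhere tangent to one. The marginal orbits are thus left out, as in [9]. A primitive cycle $p$ has period $T_p$, monodromy matrix $M_p$ and expanding eigenvalue $\Lambda_p$. The trace and the zeta function are

$$\mathrm{tr}=\sum_p\sum_{l\ge1}\frac{T_p\,\delta(t-lT_p)}{|\det(1-M_p^l)|},\qquad Z(k)=\prod_p\prod_{m\ge0}\Big(1-\frac{e^{-ikT_p}}{|\Lambda_p|\Lambda_p^m}\Big)^{m+1}.$$

They are related by $Z'/Z=i\int e^{-ikt}\,\mathrm{tr}(dt)$. We smear the trace with $\psi_t(s)=\psi(s-t)$, where $\psi$ is a Schwartz function, for instance a gaussian.

### 2.2 The BER approximation and its correction

Let $F$ be the collision map, with coordinates $\vartheta$ (position on the disc) and $\varphi$ (angle of reflection). It preserves $d\mu=\cos\varphi\,d\vartheta\,d\varphi/4\pi$. A flight has length $\tau\ge\tau_{\min}>0$, with mean $\bar\tau=|Q|/2R$. Its *symbol* $\xi$ is the lattice vector between the centres of its two discs. We use the standard geometry of long flights [11, 19].

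**(G)** *A sufficiently long flight crosses a corridor from one wall to the other, at an angle $\alpha$ with $\tau=d/\alpha+O(1)$. Its ends lie $O(1/\tau)$ behind the walls, and within $O(\tau^{-1/2})$ of the points where the discs touch the walls. At both ends $\cos\varphi=O(\tau^{-1/2})$. There are $O(1)$ symbols with $|\xi|$ in any unit interval.*

The flights crossing a given corridor with angle in $d\alpha$ have measure $4L\sin\alpha\,d\alpha/4\pi R$. Hence

$$\mu(\tau>t)=\frac{\bar\tau C_1}{t^2}+O(t^{-3}),\qquad C_1=\sum_{\rm corridors}\frac{Ld^2}{\pi|Q|}.\tag{1}$$

The BER approximation replaces $Z(k)$ by $1-\int e^{-ik\tau}d\mu$, which gives the trace $1-C_1/t$ [10, eq. (27)]. The exact result is the following.

**Theorem.** *For every Schwartz function $\psi$ and every $\epsilon>0$, as $t\to\infty$,*

$$\mathrm{tr}(\psi_t)=\Big(1-\frac{C_1}{t}\Big)\int\psi+\frac1t\sum_{\rm corridors}Rd\sum_{N\in\mathbb Z}\psi(NL-t)+O(t^{-3/2+\epsilon}).\tag{2}$$

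Below, $C$ and $\theta\in(0,1)$ are constants and $\epsilon$ is an arbitrarily small positive number. All three may change from line to line. We write $\asymp$ for equality up to bounded factors.

### 2.3 Stability of trajectory segments

A *segment* on $[a,b]$ has collision points $\mathbf q_a,\dots,\mathbf q_b$, with normals $\mathbf n_i$ and cosines $c_i=\cos\varphi_i$. Flight $i$ goes from $\mathbf q_i$ to $\mathbf q_{i+1}$. It has velocity $\mathbf v_i$, length $\tau_i$ and symbol $\xi_i$, and is identified with its phase point $x_i$. Segments and trajectories are always *regular*, that is, free of tangencies. The *word* of a segment is $w=\xi_a\dots\xi_{b-1}$, and $[w]$ is the set of segments with this word.

**Lemma 1.** *There is $\lambda>1$ such that the differences between two segments on $[a,b]$ with the same word satisfy*
$$|\delta\mathbf n_i|+|\delta\mathbf v_i|\le C(|\delta\mathbf n_a|+|\delta\mathbf n_b|)^{1/3}\lambda^{-\min(i-a,\,b-i)}.$$

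*Proof.* Put $E_i^+=\delta\mathbf q_i\cdot\delta\mathbf v_i$ and $E_i^-=\delta\mathbf q_i\cdot\delta\mathbf v_{i-1}$. With primes marking the second segment,

$$E_{i+1}^--E_i^+=\tfrac12(\tau_i+\tau_i')|\delta\mathbf v_i|^2,\qquad E_i^+-E_i^-=R(c_i+c_i')|\delta\mathbf n_i|^2.\tag{3}$$

We claim that for $a<i<b$

$$|\delta\mathbf n_i|\le C(|\delta\mathbf v_i|+c_i+c_i').\tag{4}$$

If the bracket is small, both normals are almost perpendicular to $\mathbf v_i$. Then either (4) holds or the normals are almost opposite. Both normals have positive scalar product with $\xi_i$ and with $-\xi_{i-1}$. A symbol makes an angle at most $\arctan(2R/\tau_{\min})<\pi/2$ with its velocity, and $\mathbf v_{i-1}\approx\mathbf v_i$. So the angle between $\xi_i$ and $-\xi_{i-1}$ is bounded below, which excludes almost opposite normals.

Chords of the unit circle are nearly tangent, so $|E_i^+|\le R|\delta\mathbf n_i||\delta\mathbf v_i|(c_i+|\delta\mathbf n_i|+|\delta\mathbf v_i|)$. By (3) and (4) this is at most $C(E_{i+1}^--E_i^-)$. Hence a positive $E$ grows geometrically forwards, and a negative $E$ grows geometrically backwards. For some $\lambda>1$,

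$$-C|\delta\mathbf n_a|\lambda^{-3(i-a)}\le E_i^\pm\le C|\delta\mathbf n_b|\lambda^{-3(b-i)}.\tag{5}$$

Now (3) bounds $|\delta\mathbf v_i|^2$, and (4) gives $|\delta\mathbf n_i|^3\le C|\delta\mathbf v_i|^3+C(E_i^+-E_i^-)$. ∎

In particular, a segment is determined by its word and end points, and a bi-infinite trajectory by its word. We take $\lambda\le\lambda_0=1+2\tau_{\min}/R$.

Up to sign, flights and collisions act on transverse variations by the matrices $\begin{pmatrix}1&\tau_i\\0&1\end{pmatrix}$ and $\begin{pmatrix}1&0\\2/Rc_i&1\end{pmatrix}$. Multiply these along a segment, omitting the two end collisions, and let $J_{[a,b]}$ be the upper right entry. The diagonal entries are at most $J/\tau_{\min}$. This gives the following relations, the last two for a cycle with $n$ flights:

$$J_{[a,b]}\asymp\frac{J_{[a,i]}J_{[i,b]}}{c_i},\qquad|\Lambda|\asymp\frac{J_{[0,n]}}{c_0},\qquad|\Lambda|\ge\prod_{i}\Big(1+\frac{2\tau_i}{Rc_i}\Big).\tag{6}$$

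On $[w]$ we can use the end points as coordinates. Moreover $J$ is multilinear in the $\tau_i$ and $1/c_i$, with positive coefficients. Thus

$$d\mu=\frac R{4\pi}\frac{c_ac_b}{J}\,d\vartheta_a\,d\vartheta_b,\qquad|\delta\log J|\le\sum_i\big(|\delta\log\tau_i|+|\delta\log c_i|\big).\tag{7}$$

The *margin* $m(x)$ of a flight is the least of its two cosines, $1/\tau$, and its distance from all other discs. A perturbation of size $\rho$ moves the line of flight by at most $C\tau\rho$. The flight is at least $Rm^2/2$ from tangency to its target. Therefore

$$\mathrm{dist}(x,x')\le C^{-1}m(x)^3\ \Longrightarrow\ x'\text{ is regular, has the same symbol, and }m(x')\ge m(x)/2.\tag{8}$$

Also $\mu(m<\rho)\le C\rho$, since the lines passing within $\rho$ of tangency to a disc have measure $O(\rho)$.

Fix an arbitrarily small $\sigma\in(0,1/4]$ and define the weights

$$\omega_{[a,b]}=\frac{(c_ac_b)^\sigma}{J_{[a,b]}},\qquad W(w)=\sup_{[w]}\omega,\qquad\Sigma_n=\sum_{|w|=n}W(w).$$

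By (G), $W(\xi)\le C|\xi|^{-1-\sigma}$, so $\Sigma_1<\infty$. By (6),

$$\omega_{[a,b]}\le C\,c_i^{1-2\sigma}\,\omega_{[a,i]}\,\omega_{[i,b]}.\tag{9}$$

Hence $P=\lim n^{-1}\log\Sigma_n$ exists. Since $\mu[w]\le CW(w)$, we have $P\ge0$. A periodic point is determined by the word $w$ of one period, and has $1/|\Lambda|\le CW(w)$.

**Lemma 2.** *There is $A\ge1$ such that, for every set $\mathcal D$ of phase points with diameter at most $e^{-An}$,*
$$\sum_{|w|=n}\ \sup_{\mathcal D\cap[w]}\omega\le C\theta^n.$$

*Proof.* Put $g(x_i)=(1+2\tau_i/Rc_{i+1})^{-1}$. Then $g\le1/\lambda_0$ and $g\le C\tau^{-3/2}$. We have $\omega_{[0,n+1]}\le C|\xi_n|^{-1-\sigma/2}\prod_{i<n}g(x_i)$, so it suffices to treat the weight $\prod_{i<n}g(x_i)$.

First, there is $\delta>0$ such that every set $\mathcal D$ of diameter at most $\delta$ satisfies

$$\sum_\xi\sup_{\mathcal D\cap[\xi]}g\le\theta.\tag{10}$$

Indeed, symbols with $|\xi|>N$ contribute $O(N^{-1/2})$. Among the others, those realised in $\mathcal D$ only with $c_1<\eta$ contribute $O(N\eta)$. If $\delta$ is small, at most one symbol remains. For two close rays that enter their targets with $c_1\ge\eta$ each meet both targets, in the same order, so the targets coincide. Choosing $N$, $\eta$ and $\delta$ in turn gives (10).

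Next, two flights with the same symbol satisfy

$$\mathrm{dist}(Fx,Fx')\le C\,\mathrm{dist}(x,x')/g(x).\tag{11}$$

This holds because $|\delta\sin\varphi_1|\le C\tau\,\mathrm{dist}(x,x')$ and, by concavity of the cosine, $|\delta\sin\varphi_1|\ge c_1|\delta\varphi_1|/2$.

Words with $\sup_{\mathcal D\cap[w]}\prod g\le e^{-An/2}$ contribute at most $e^{-An/8}(\sum_\xi\sup g^{3/4})^n\le e^{-An/8}C^n$. For any other word, (11) shows that $F^j(\mathcal D\cap[\xi_0\dots\xi_{j-1}])$ has diameter at most $2C^ne^{-An/2}\le\delta$ for all $j\le n$, if $A$ is large. Summing these words one symbol at a time with (10) gives $\theta^n$. ∎

## 3 Symbolic dynamics - an exact renewal structure

### 3.1 Words close to pruning

Put $\beta=\frac14\log\lambda$. A word on the window $[i-r,i+r]$, $r\ge1$, is *safe* if every segment with this word has $m(x_i)\ge e^{-\beta r}$. Larger windows about $i$ are then safe too. The *depth* $r_i$ of a trajectory at time $i$ is the radius of the smallest safe window.

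By Lemma 1 and (8), when $r$ is large every segment with an unsafe word has $m(x_i)\le2e^{-\beta r}$. In particular $\mu(r_0>r)\le Ce^{-\beta r}$.

**Lemma 3.** *For some $\gamma>0$, the unsafe words on $[-r,r]$ have total weight $W$ at most $Ce^{(2P-\gamma)r}$.*

*Proof.* Put $\rho=2e^{-\beta r}$ and fix a small $\eta>0$. Segments with $\min(c_0,c_1)\le e^{-\eta r}$ contribute at most $e^{-\eta r/2}e^{2Pr+o(r)}$, by (9).

For the other segments $\tau_0\le Ce^{2\eta r}$ by (G), so flight 0 passes within $\rho$ of a third disc. Fix the word on $[-r,1]$. Fix also this disc and the side on which it is passed, for which there are at most $Ce^{2\eta r}$ choices.

Take two such segments. Let $\mathbf p,\mathbf p'$ be their points closest to the disc, reached after distances $s,s'\ge\tau_{\min}/2$. For two lines tangent to a circle on the same side, $\delta\mathbf p\cdot\delta\mathbf v=0$. Hence, as in (3),
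$$E_0^++\tfrac12(s+s')|\delta\mathbf v_0|^2=\delta\mathbf p\cdot\delta\mathbf v_0=O(\rho).$$
By (5), $E_0^+\ge-C\rho$, so $|\delta\mathbf v_0|\le C\rho^{1/2}$. As in (11), the two points $x_1$ are then within $C\tau_0\rho^{1/2}/c_1\le e^{-\beta r/4}$.

Lemma 2 therefore applies to the next $l=\lfloor\beta r/4A\rfloor$ flights. By (9) these segments contribute at most $Ce^{2\eta r}\Sigma_{r+1}\theta^l\Sigma_{r-1-l}$. This is small enough if $\eta$ is small. ∎

For a word on $[0,n]$, let $U_N$ be the set of integers covered by the unsafe windows of radius at least $N$ contained in $[0,n]$.

**Lemma 4.** *Let $0<\delta<1/10$. There are $N$ and $\gamma'>0$ such that, for large $n$:*

*(a) The words with $\#U_N\ge\delta n$ have total weight at most $Ce^{(P-\gamma')n}$.*

*(b) For every other word there are $a\le3\delta n$ and $b\ge n-3\delta n$ such that its subword $w'$ on $[a,b]$ has $W(w')\le C\mu[w']$.*

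*Consequently $P=0$.*

*Proof.* (a) Take every second interval of a minimal subcover. This gives $h\le n/2N$ disjoint unsafe windows of total length at least $\delta n/3$. For given positions of these windows, (9) and Lemma 3 bound the total weight by $C_\epsilon^{2h+1}e^{(P+\epsilon)n-\gamma\delta n/6}$. Take $\epsilon=\gamma\delta/24$. For large $N$, both $C_\epsilon^{2h}$ and the number of possible positions are $O(e^{\epsilon n})$.

(b) Choose $a\in[\delta n,3\delta n]$ and $b\in[n-3\delta n,n-\delta n]$ outside $U_N$. For $a\le i<b$ put $h_i=\min(i-a,b-i)$. The window of radius $N+h_i$ about $i$ contains $a$ or $b$, so it is safe. Every segment in $[w']$ that extends to the whole word therefore has $m(x_i)\ge e^{-\beta(N+h_i)}$. Only such segments matter for $W(w)$, and in (b) we take the supremum $W(w')$ over them.

Fix one of them, and consider a square of small side, depending only on $N$, around its end points $(\vartheta_a,\vartheta_b)$. By Lemma 1 and (8), all segments in $[w']$ with end points in the square keep at least half these margins. The set of end points attained is therefore closed in the square. It is open because $J\ne0$, so it is the whole square. By (7), $\log J$ varies on it by at most $C\sum_i\lambda^{-h_i}e^{\beta(N+h_i)}\le C$. Then (7) gives $\mu[w']\ge C^{-1}/J$.

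Finally, (a), (b) and (9) give $\Sigma_n\le Ce^{(P-\gamma')n}+e^{6\delta Pn+o(n)}$. This forces $P=0$. ∎

### 3.2 Cuts and blocks

Fix a large $K$ and a word $u$ of length $2K$. Call time $j$ a *cut* of a trajectory if the word on $[j-K,j+K]$ is $u$ and
$$r_i\le K+|i-j|\quad\text{for all }i\in\mathbb Z.$$
Let $\mathcal R$ be the set of points with a cut at time 0. The depth condition fails on a set of measure $O(e^{-\beta K})$, so we can choose $u$ with $\mu(\mathcal R)>0$. A *block* is a word between two consecutive cuts.

We use the following facts from [11, chapter 4]. Unstable and stable manifolds have slopes $d\varphi/d\vartheta$ in compact subsets of $(0,\infty)$ and $(-\infty,0)$, respectively. The unstable manifold of $x$ extends on both sides by at least $C^{-1}\inf_{n\ge1}\lambda_0^n\,\mathrm{dist}(F^{-n}x,\mathcal S)$, where $\mathcal S$ is the set of singular flights. Its points have regular pasts with the same symbols as $x$. The time reversed statements hold for stable manifolds.

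**Lemma 5.** *The points of $\mathcal R$ with infinitely many cuts in both directions correspond one to one to arbitrary bi-infinite sequences of blocks.*

*Proof.* Two points $x,y\in\mathcal R$ are within $C\lambda^{-K}$ of each other. By (8), the unstable manifold of $x$ and the stable manifold of $y$ extend by $C^{-1}e^{-3\beta K}$. For large $K$ they meet at a point $z$. It has the word of $x$ on $(-\infty,K]$ and that of $y$ on $[-K,\infty)$.

If 0 is a cut, the depths $r_i$ with $i\ge0$ are determined by the word on $[-K,\infty)$. The depths with $i\le0$ automatically satisfy the condition for a cut at any $j\ge0$. The same holds with time reversed. So the cuts of $z$ are those of $x$ up to time 0 and those of $y$ from then on. For the same reason, the word between two cuts determines all depths and cuts between them.

Repeated splicing thus realises every finite string of blocks. Given an infinite sequence, the trajectories realising its central strings converge, by Lemma 1. Each block fixes its depths and a lower bound for its margins. The limit is therefore regular and has exactly the prescribed blocks. Uniqueness follows from Lemma 1. ∎

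We also need two facts about $\mu$. It is ergodic [11]. For Lipschitz $f$ and $\eta>0$, the set where $|n^{-1}\sum_{i<n}f\circ F^i-\int f\,d\mu|>\eta$ has measure at most $C\theta^n$. This is the large deviation bound of [20] for Young towers with exponential tails, which exist for infinite horizon by [14].

**Lemma 6.** *The points with $F^nx=x$ and at most one cut per period satisfy $\sum1/|\Lambda|\le C\theta^n$.*

*Proof.* Put $\mu_0=\mu(\mathcal R)$ and $\delta=\mu_0/100$, and take $N$ from Lemma 4. Call time $j$ *marked* if it satisfies the definition of a cut with $i$ restricted to $|i-j|\le N$. This depends only on the word within distance $K+2N$ of $j$.

The points marked at time 0 form, up to a null set, an open set containing $\mathcal R$. Its indicator therefore dominates a nonnegative Lipschitz function with integral above $3\mu_0/4$. Hence the points with fewer than $\mu_0l/2$ marked times in $[0,l)$ have measure at most $C\theta^l$.

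Combine this with Lemma 4 and $P=0$. Apart from a total weight $C\theta^n$, words of length $n$ have $\#U_N<\delta n$ and at least $\mu_0n/4$ marked times. Discard the periodic points for which some cyclic shift of the word is exceptional. Their total weight is at most $Cn\theta^n$.

A remaining point has no unsafe window of radius $\lfloor n/4\rfloor$ or more. Modulo $n$, every unsafe window then lies in $[0,n]$ or in its translate by $\lfloor n/2\rfloor$. So unsafe windows of radius at least $N$ cover at most $2\delta n$ times per period. A marked time $j$ that is not covered is a cut, because for $|i-j|>N$ the window of radius $|i-j|$ about $i$ contains $j$ and is therefore safe. There are thus at least $(\mu_0/4-2\delta)n\ge2$ cuts per period when $n$ is large. ∎

### 3.3 The statistics of blocks

The shift $\hat F$ on block sequences is the first return map to $\mathcal R$. For the block $B$ starting at time 0, let $n(B)$ be its number of flights, and put

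$$\Delta=\sum_{i=0}^{n(B)-1}\tau_i,\qquad\Phi=\sum_{i=0}^{n(B)-1}\log(1+\tau_i\kappa_i),\qquad\kappa_i=\frac2{Rc_i}+\frac1{\tau_{i-1}+1/\kappa_{i-1}}.$$

Here $\kappa_i$, given by the continued fraction, is the curvature of the unstable wave front. Write $S_j$ for sums along $\hat F$. On a cycle with $j$ blocks, $S_j\Delta$ is the period and $e^{S_j\Phi}=|\Lambda|$.

The functions $\Delta$ and $\Phi$ change by at most $C\theta^j$ among sequences with the same blocks in places $-j,\dots,j$, for all $j\ge0$. To see this, take a flight in block $l$ at distance $h$ from the nearest cut. Its margin is at least $e^{-\beta(K+h)}$, while by Lemma 1 it moves by at most $C\lambda^{-(h+j-|l|)}$. So $\sum(|\delta\log\tau_i|+|\delta\log c_i|)\le C\theta^j$ over the blocks with $|l|\le j/2$. The earlier past affects $\kappa_0$ by $O(\lambda_0^{-j})$, since each step of the continued fraction contracts by $\lambda_0^{-2}$. Multilinearity, as in (7), gives the claim. The same estimate shows that $J\asymp e^{S_j\Phi}$ for all segments with the word of $j$ given blocks, extended by the halves of $u$.

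The cycle obtained by repeating one block has one cut per period. By Lemma 6,

$$\sum_{n(B)=n}\sup_{[B]}e^{-\Phi}\le C\theta^n.\tag{12}$$

We now apply the thermodynamic formalism of countable full shifts [21]. A potential with these regularity and summability properties has an ergodic invariant Gibbs measure $\nu$. Its pressure is the supremum of the pressures of finite subalphabets. Its normalized one-sided transfer operator has a spectral gap on Lipschitz functions.

The pressure of $-\Phi$ is at most 0, because $P=0$. It is at least 0, because (7) gives $\mu[B_0\dots B_{j-1}]\le Ce^{-S_j\Phi}$. Hence

$$\nu[B_0\dots B_{j-1}]\asymp e^{-S_j\Phi}.\tag{13}$$

The invariant measure $\mu|_{\mathcal R}/\mu_0$ is at most $C\nu$, so it equals $\nu$. Kac's formula then reads

$$\int\sum_{i<n(B)}f\circ F^i\,d\nu=\frac1{\mu_0}\int f\,d\mu,\qquad\bar\Delta:=\int\Delta\,d\nu=\frac{\bar\tau}{\mu_0}.\tag{14}$$

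## 4 Long flights - cycles in the corridors

**Lemma 7.** *Consider the periodic points with $n\ne2$ flights, at most one cut per period, and length in $[t,t+1]$. Together they satisfy $\sum1/|\Lambda|=O(t^{-5/2+\epsilon})$.*

*Proof.* By Lemma 6 we may assume $n\le C\log t$. At the cost of a factor $n$, let flight 0 be the longest. Its length is $\tau\ge t/n$, and by (G) $c_0,c_1\le C\tau^{-1/2}$. The normals $\mathbf n_0$ and $\mathbf n_1$ are almost opposite, so $n\ne1$.

The reflection at $\mathbf q_1$ turns the velocity by $O(\tau^{-1/2})$, towards the corridor. This leaves two possibilities for flight 1.

* It ends on the next disc of the same wall, $O(1/\tau)$ behind the wall. Then $c_2\le C\tau^{-1/2}$.
* It crosses the corridor. Then $\tau_1\ge C^{-1}\tau^{1/2}$ and $c_2\le C\tau^{-1/4}$.

The same holds for flight $-1$ and $c_{-1}$. If $n\ge4$, collisions $2$ and $-1$ are different and $c_2c_{-1}\le C\tau^{-1/2}$. If $n=3$ they coincide. The two flights cannot then both cross the corridor, as $\mathbf n_2$ would be close to both $\mathbf n_0$ and $\mathbf n_1$. So $c_2\le C\tau^{-1/2}$.

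Cut the segment $[1,n]$ at these one or two collisions. By (6) and (9),
$$\frac1{|\Lambda|}\le C\,\frac{(c_0c_1)^{1-\sigma}}{\tau}\,\omega_{[1,n]}\le C\tau^{-5/2+2\sigma}\prod_{\rm pieces}W.$$
The product, summed over $\xi_1,\dots,\xi_{n-1}$, is $e^{o(n)}=O(t^\epsilon)$. Given these symbols, the total length leaves $O(n)$ choices for $\xi_0$. Since $\sigma$ is arbitrarily small, the lemma follows. ∎

For $n=2$ there is no third collision, and the gain $\tau^{-1/2}$ is lost. This is the origin of the new term.

**Lemma 8.** *Sufficiently long cycles with two flights zigzag along a corridor and have no cuts. For each corridor and each large integer $N$, those that advance by $N$ periods, in either direction, have length $NL+O(N^{-1/2})$ and satisfy*
$$\sum_p\frac1{|\Lambda_p|}=\frac{Rd}{(NL)^2}+O(N^{-5/2}).$$

*Proof.* The second flight must return to the first wall. By the preceding proof both flights are then long, so the fixed word $u$ does not occur.

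Put the corridor along the first axis. There are two directions of travel, and the longer flight may go up or down. These four cases are symmetric. Take
$$\xi_0=(X,\,d+2R),\qquad\xi_1=(Y,\,-d-2R),\qquad Y\le X,\qquad X+Y=T:=NL.$$
The values of $Y$ form an arithmetic progression with step $L$.

Let flight 0 rise at angle $\alpha_0$ and flight 1 descend at angle $\alpha_1$. The law of reflection says that $\mathbf n_0=-\mathbf n_1=(\sin\phi,\cos\phi)$ with $\phi=(\alpha_1-\alpha_0)/2$. Then $c_0=c_1=\sin\bar\alpha$ with $\bar\alpha=(\alpha_0+\alpha_1)/2$, and
$$\tan\alpha_0=\frac{d+2R(1-\cos\phi)}{X-2R\sin\phi},\qquad\tan\alpha_1=\frac{d+2R(1-\cos\phi)}{Y+2R\sin\phi}.$$
For large $Y$ these equations have a unique small solution, by contraction. Up to factors $1+O(Y^{-2})$ it has $\alpha_0=d/X$ and $\alpha_1=d/Y$. The length is $T+O(1/Y)$.

The solution is a cycle exactly when it meets no other disc. The line of flight 0 passes the next centre on its starting wall at distance $R\cos\bar\alpha+L\sin\alpha_0$. So we need
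$$R(1-\cos\bar\alpha)<L\sin\alpha_0.$$
Later discs on that wall are further away. The other end gives the same condition by symmetry, and flight 1 gives a weaker one. Inserting the angles, the condition becomes
$$Y>Y_*+O(1),\qquad Y_*^2=\frac{RdT}{8L}.$$

The monodromy matrix has trace $2+4(\tau_0+\tau_1)/Rc_0+4\tau_0\tau_1/R^2c_0^2$. Therefore
$$\frac1{|\Lambda|}=\frac{R^2d^2T^2}{16X^3Y^3}\big(1+O(Y^{-2})\big)=\frac{R^2d^2}{16\,T\,Y^3}\big(1+O(Y^{-2}+Y/T)\big).$$
The sum over $Y_*+O(1)<Y\le T/2$ is
$$\frac{R^2d^2}{16T}\cdot\frac1{2LY_*^2}+O(T^{-5/2})=\frac{Rd}{4T^2}+O(T^{-5/2}).$$
Multiply by four. ∎

**Lemma 9.** *As $t\to\infty$,*

$$\nu(t\le\Delta\le t+1)=O(t^{-5/2+\epsilon}),\qquad\nu(\Delta>t)=\frac{\bar\Delta C_1}{t^2}+O(t^{-5/2+\epsilon}).\tag{15}$$

*Proof.* On $[B]$, the length $\Delta$ is within $C$ of the period of the cycle that repeats $B$. The first bound thus follows from (13) and Lemmas 7 and 8.

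For the second we show that, for $j\ne0$,

$$\mu(\xi_0=\xi,\ \xi_j=\xi')\le Ce^{\epsilon|j|}\,|\xi|^{-5/2+\sigma}\,|\xi'|^{-2}.\tag{16}$$

By time reversal take $j\ge1$, and use (7) on $[0,j+1]$. By (G), the two end cosines and the two ranges of integration give a factor $C/|\xi||\xi'|$. For $j=1$, (6) gives $1/J\le C|\xi|^{-3/2}|\xi'|^{-1}$. For $j\ge2$ it gives $1/J\le C|\xi|^{-3/2+\sigma/2}|\xi'|^{-1}\omega_{[1,j]}$. Summing over the intermediate symbols, with $P=0$, proves (16).

By (12), blocks with more than $n_*=C\log t$ flights may be ignored, with error $O(t^{-3})$. In the others, compare the indicator of $\Delta>t$ with the number of flights longer than $t$. They differ by at most $n_*$. They differ only if the two longest flights $\tau\ge\tau'$ satisfy either $\tau'>t$, or $\max(t/n_*,\,t-n_*\tau')\le\tau\le t$. By (14) and (16) these events have probability at most
$$Ct^\epsilon\Big(t^{-3/2}\,t^{-1}+t^{-5/2}\sum_{|\xi'|\le 2t}|\xi'|^{-1}\Big)=O(t^{-5/2+\epsilon}).$$
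The mean number of flights longer than $t$ in a block is $\mu(\tau>t)/\mu_0$. Now use (1) and (14). ∎

## 5 The trace

Consider the measure

$$H=\sum_p\sum_{l\ge1}\frac{\delta_{lT_p}}{l\,|\Lambda_p|^l}=H_0+\sum_{j\ge1}\frac{G_j}{j},\qquad G_j=\sum_{\hat F^jx=x}e^{-S_j\Phi(x)}\,\delta_{S_j\Delta(x)}.$$

Here $H_0$ is the part due to cycles without cuts, and the decomposition is exact by Lemma 5. Put $q=5/2-\epsilon$. Lemmas 7 and 8 give

$$H_0(\psi_t)=\frac1{t^2}\sum_{\rm corridors}Rd\sum_N\psi(NL-t)+O(t^{-q}).\tag{17}$$

By (13), $G_j$ has mass at most $C$. Moreover

$$G_j([t,t+1])\le Cj^5(1+t)^{-q}.\tag{18}$$

Indeed, for $t\ge Cj$ the longest block has length at least $t/2j$. Given the other blocks, its length is confined to an interval of size $O(j)$. Apply (13) and (15).

### 5.1 The leading eigenvalue

By the usual coboundary construction [17], $\Delta$ and $\Phi$ are cohomologous to Hölder functions of the future blocks. The transfer functions are bounded, so (15) persists for the one-sided version $\Delta^+$. Let $\mathcal L_0$ be the normalized transfer operator, acting on Lipschitz functions for a suitable symbolic metric. Put $\mathcal L_kf=\mathcal L_0(e^{-ik\Delta^+}f)$. The operator $f\mapsto\mathcal L_0(1_Bhf)$ has norm at most $C\nu[B]$ times the Lipschitz norm of $h$ on $[B]$.

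For small real $k$, $\mathcal L_k$ has a simple leading eigenvalue $\zeta(k)$, with $|\zeta|\le1$. We write $\hat f(k)=\int e^{-ikt}f(t)\,dt$. The appendix proves the following.

**Lemma 10.** *(a) $\hat G_j(k)=\zeta(k)^j+O(\theta^j)$ uniformly for small $|k|$.*

*(b) For each $k_1>0$ there is $A$ such that $|\hat G_j(k)|\le C\exp(-j^{1/5})$ for $k_1\le|k|\le j^{1/A}$.*

Let $\mathcal A_q$ be the space of functions with $\|f\|_{(q)}=\sup(1+|t|)^q|f(t)|<\infty$. We need two elementary facts about convolutions, which also hold inside bounded multilinear forms. The first is

$$\|f_1*\dots*f_n\|_{(q)}\le n^q\sum_i\|f_i\|_{(q)}\prod_{l\ne i}\|f_l\|_{L^1}.\tag{19}$$

For the second, suppose $f\in\mathcal A_2$, $f'\in\mathcal A_q$ and $\int g=0$. Then

$$f*g\in\mathcal A_{q-\epsilon}\quad\text{if }g\in\mathcal A_q\text{ or }g=f.\tag{20}$$

To prove it, replace $f(t-s)$ by $f(t-s)-f(t)$ in the range $|s|\le|t|/2$, at a cost $O(|t|^{-3})$. This range then gives $O(|t|^{-q}\log|t|)$. If $g\in\mathcal A_q$, the rest is $O(|t|^{-q})$. If $g=f$, the range $|t-s|\le|t|/2$ is symmetric to the first, and the rest is $O(|t|^{-3})$.

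Take a small $k_0$ and put $b(t)=k_0b_1(k_0t)$, where $b_1$ is a Schwartz function with $\hat b_1=1$ on $[-1,1]$. Define operator-valued functions
$$U(t)f=-\mathcal L_0\Big(f\int_0^{\Delta^+}b(t-s)\,ds\Big),\qquad V=U'.$$
Then $\hat V(k)=\mathcal L_k-\mathcal L_0$ for $|k|\le k_0$. Summing over blocks with (15) gives $U\in\mathcal A_2$ and $V\in\mathcal A_q$. Since $\bar\Delta<\infty$, also $\|U\|_{L^1}\le C$ and $\|V\|_{L^1}\le Ck_0$, with $C$ independent of $k_0$. Note that $\int V=0$.

Analytic perturbation theory gives $\zeta=1+\nu(\hat V1)+\sum_{n\ge2}Q_n(\hat V,\dots,\hat V)$, with $n$-linear forms of norm at most $C^n$. For $|k|\le k_0$ we therefore have $1-\zeta=ik\hat w$, where
$$w=-\nu(U1)-\sum_{n\ge2}Q_n(U*V*\dots*V).$$
By (19), $w'\in\mathcal A_q$ and $\|w'\|_{L^1}\le Ck_0$.

By (19) and (20), the sum over $n\ge2$ lies in $\mathcal A_{q-\epsilon}$. It has integral zero and $L^1$ norm $O(k_0)$. The first term of $w$ is the tail $\nu(\Delta^+>t)$ smeared with $b$. Its integral is $\bar\Delta$, and its $L^1$ distance from $\bar\Delta b$ tends to zero with $k_0$.

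Put $f=w/\bar\Delta-b$. Then $f\in\mathcal A_2$, $f'\in\mathcal A_q$, $\int f=0$, and $\|f\|_{L^1}$ is small. By (15),

$$1-\zeta(k)=ik\bar\Delta\,(1+\hat f(k))\quad(|k|\le k_0),\qquad f(t)=\frac{C_1}{t^2}+O(t^{-q+\epsilon})\quad(t\to+\infty).\tag{21}$$

By (20), $f*f$ and $f*f*f$ lie in $\mathcal A_{q-\epsilon}$. Every $f^{*n}$ with $n\ge2$ is a convolution of $\lfloor n/2\rfloor$ such factors. By (19), $\log(1+\hat f)$ is therefore the Fourier transform of $f$ plus a function in $\mathcal A_{q-\epsilon}$.

### 5.2 Proof of the theorem

With $\check\psi(k)=\hat\psi(-k)$,
$$G_j(\psi_t)=\frac1{2\pi}\int\hat G_j(k)\,\check\psi(k)\,e^{ikt}\,dk.$$
Split the integral with a smooth cutoff $\chi$, supported in $[-k_0,k_0]$ and equal to 1 near 0. Each part is $G_j$ applied to a translate of a fixed Schwartz function. By (18), each is $O(j^5t^{-q})$.

By Lemma 10(b) and the decay of $\check\psi$, the part with $1-\chi$ is also $O(j^{-M})$ for every $M$. A weighted geometric mean of the two bounds is $O(j^{-1}t^{-q+\epsilon})$.

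In the part with $\chi$, replace $\hat G_j$ by $\zeta^j$. The error is $O(\theta^j)$ by Lemma 10(a). It is also $O(j^5(1+Ck_0)^jt^{-q})$, by (19) applied to $\zeta=1-\widehat{w'}$. Choose $k_0$ so small that $\theta^\epsilon(1+Ck_0)<1$. The geometric mean is then summable over $j$, with sum $O(t^{-q+\epsilon})$.

Since $|\zeta|\le1$ and $|1-\zeta|\ge C^{-1}|k|$, Abel summation over $j$ gives
$$\sum_j\frac{G_j(\psi_t)}j=-\frac1{2\pi}\int\chi\,\check\psi\,\log(1-\zeta)\,e^{ikt}\,dk+O(t^{-5/2+\epsilon}).$$

Now insert (21). The constant $\log\bar\Delta$ gives a rapidly decaying term. Let $\Theta$ be the distribution with Fourier transform $-\log(ik)$, so that $t\,\Theta(t)=1_{t>0}$. The cutoff may be removed from this term, again with a rapidly decaying error. Together with (17),

$$H(\psi_t)=\Theta(\psi_t)+\frac1{t^2}\Big(\sum_{\rm corridors}Rd\sum_N\psi(NL-t)-C_1\int\psi\Big)+O(t^{-5/2+\epsilon}).$$

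Apply this to $s\psi_t(s)=t\,\psi(s-t)+(s-t)\psi(s-t)$. We obtain (2) with $|\Lambda_p|^l$ in place of the determinant. In particular that sum has bounded mass in unit windows.

Finally, $|\det(1-M)|=|\Lambda|(1+O(1/|\Lambda|))$. A cycle of length $t$ with $n$ flights has $|\Lambda|\ge C^{-1}(t/n)^{3/2}\lambda_0^{n-1}\ge C^{-1}t^{3/2}$, by (6) and (G). Restoring the determinant therefore costs $O(t^{-3/2})$. ∎

### 5.3 The sign of the tail and the singularities of $Z$

The comb in (2) has mean density $C_2=\sum Rd/L$. Averaged over its oscillations, the trace is $1+(C_2-C_1)/t$.

**Corollary 1.** *On the unit square lattice, $C_2>C_1$ for $1/4\le R<1/2$, and $C_2<C_1$ for small $R$.*

*Proof.* A corridor contributes positively to $C_2-C_1$ if $\pi R|Q|>L^2d$. Now $L^2d=L(1-2RL)\le1/8R$, and $8\pi R^2(1-\pi R^2)>1$ on the stated range. As $R\to0$, $C_2\le R\sum L^{-2}=O(R\log(1/R))$, whereas $C_1\ge2(1-2R)^2/\pi$. ∎

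For example, at $R=0.4$ the predicted tail is about $-0.05/t$, while the true mean tail is about $+0.11/t$.

For real $k_*$, let $a(k_*)$ be the sum of $Rd/L$ over the corridors with $k_*L\in2\pi\mathbb Z$, except that $a(0)=C_2-C_1$.

**Corollary 2.** *$Z$ is analytic and nonzero for $\mathrm{Im}\,k<0$. As $k$ tends to a real $k_*$ from this half plane,*
$$\frac{Z'(k)}{Z(k)}=\frac{1_{k_*=0}}{k}-i\,a(k_*)\log\big(i(k-k_*)\big)+O(1).$$
*In particular, $Z$ has no meromorphic continuation to a neighbourhood of any point $2\pi j/L$ with $j\in\mathbb Z\setminus\{0\}$.*

*Proof.* The product converges in the lower half plane because the trace has bounded mass in unit windows. Take $\psi$ of compact support with $\check\psi(k_*)\ne0$. Then $i\int e^{-ikt}\,\mathrm{tr}(\psi_t)\,dt=\check\psi(k)Z'(k)/Z(k)$. Insert (2), whose error term is integrable. By Poisson summation the comb equals $L^{-1}\sum_j\check\psi(2\pi j/L)e^{2\pi ijt/L}$. Finally, $\int_1^\infty e^{-i(k-k_*)t}dt/t=-\log(i(k-k_*))+O(1)$. ∎

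Branch points at these positions were predicted in [9], with singularities $(k-k_*)^2\log(k-k_*)$ in $Z$. For $k_*\ne0$ the true singularity is $(k-k_*)\log(k-k_*)$.

## 6 Concluding remarks

The BER approximation correctly describes, to order $1/t$, the cycles that renew their memory. It misses cycles that combine a flight of length about $t$ with a single return flight of length about $\sqrt t$. Between the peaks of the comb the predicted coefficient is exact. For small discs the comb is comparatively weak, in line with the use of the approximation in that limit [9].

In [7] the trace enters the semiclassical theory of spectral correlations. Corollary 1 shows that neither the size nor the sign of its tail can be taken from the flight distribution alone. We have not examined the quantum consequences.

Our result concerns periodic boundary conditions. With reflecting walls, or after desymmetrization, other short cycles close up and the comb must be recomputed. We have not treated the hyperbola billiard, nor proved that the exponent $3/2$ is optimal.

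## Appendix

**Proof of Lemma 10(a).** For a string $w$ of $j$ blocks, let $x_w$ be its periodic repetition. Then $\hat G_j(k)=\sum_w(\mathcal L_k^j1_w)(x_w)$. Write $\mathcal L_k^j=\zeta^j\Pi+\mathcal N_j$, where $\Pi f=\ell(f)h$, $\ell(h)=1$ and $\|\mathcal N_j\|\le C\theta^j$. By (13), $\|\mathcal L_k^i1_w\|\le C\nu[w]$ for strings of $i$ blocks.

The projection contributes
$$\zeta^j\sum_w\ell(1_w)h(x_w)=\zeta^j+\sum_w\ell\big(\mathcal L_k^j[1_w(h(x_w)-h)]\big).$$
Each term of the last sum is $O(\nu[w]\theta^j)$.

Let $w^-$ be $w$ without its last block, and let $x_\emptyset$ be any point. The remainder telescopes to
$$(\mathcal N_j1)(x_\emptyset)+\sum_{i=1}^j\sum_{|w|=i}\big[(\mathcal N_j1_w)(x_w)-(\mathcal N_j1_w)(x_{w^-})\big].$$
Since $\mathcal N_j1_w=\mathcal N_{j-i}\mathcal L_k^i1_w$, each bracket is $O(\theta^{j-i}\nu[w]\theta^i)$. The total is $O(j\theta^j)$. ∎

**Proof of Lemma 10(b).** Fix blocks $B\ne B'$ and put $\mathsf a=BB'$, $\mathsf b=B'B$. These have the same number of flights. They are different words, because the word between two cuts determines the cuts inside. Consider the four patterns
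$$\mathsf s\,\mathsf a^m\,|\,\mathsf a^m\,\mathsf s',\qquad\mathsf s,\mathsf s'\in\{\mathsf a,\mathsf b\},$$
placed in any common bi-infinite context, with time 0 at the bar. The four phase points are the corners of a quadrilateral bounded by stable and unstable manifolds.

Let $D$ be the second difference of the lengths of the four trajectories, that is, the sum over all times of the alternating sum of the four flight lengths. We have $d\tau=\pm(F^*\varpi-\varpi)$ with $\varpi=R\sin\varphi\,d\vartheta$. Telescoping along the sides gives $D=\pm\oint\varpi$. So $|D|$ is the area of the quadrilateral for $R\cos\varphi\,d\vartheta\,d\varphi$, as in [11, chapter 6].

By Lemma 1 the quadrilateral has diameter at most $C\lambda^{-m}$. Adjacent corners have words that differ within $Cm$ steps, along which the margins are bounded below. By (8) and (11), each side therefore has length at least $e^{-Cm}$. By transversality, the quadrilateral contains a sector of comparable radius and fixed angle. Hence, in every context,
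$$e^{-Cm}\le|D|\le C\lambda^{-m}.$$
Given $|k|\ge k_1$, choose $m\asymp\log(2+|k|)$ so that $(2+|k|)^{-C}\le|kD|\le1$.

Place $\lfloor\sqrt j\rfloor$ equally spaced windows of $4m+4$ blocks around a cyclic string of $j$ blocks. Call a window *active* if it carries one of the four patterns. Group the strings according to their active windows and their blocks outside these windows.

Within a group, $S_j\Phi$ and $S_j\Delta$ are sums of terms that each depend on one window, up to $O(j\theta^{\sqrt j})$. This follows from section 3.3, by assigning each block to its nearest window. The sum over the group therefore factorizes, with an error $O((1+|k|)j\theta^{\sqrt j})$ relative to its total weight.

In each factor the four weights are comparable, and the four phases have second difference $\pm kD$. Its modulus is thus at most $1-\eta$ times the sum of the weights, where $\eta=C^{-1}(2+|k|)^{-C}$.

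Regard the normalized weights $e^{-S_j\Phi}$ as a probability on strings. By (13), a window is active with conditional probability at least $e^{-Cm}$, whatever the rest of the string. It follows that
$$|\hat G_j(k)|\le C\,(1-\eta\,e^{-Cm})^{\lfloor\sqrt j\rfloor}+C(1+|k|)\,j\,\theta^{\sqrt j}.$$
For $|k|\le j^{1/A}$, with $A$ large, this is $O(\exp(-j^{1/5}))$. ∎
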